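\documentclass[oneside,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}
\title{Sharp quadratic discrepancy estimates on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal exponent in the Roth-type lower bound of Brandolini, Monguzzi and Monti for the $L^2$-discrepancy of $N$ points in $\Hn$ with respect to left translates of dilated cylinders. It equals $4/7$ for $n=1$, where $1/2$ was known and conjectured to be optimal, and it equals $1-1/(2n)$ for $n\ge2$. The bound is attained, up to constants, by the normalized Lebesgue measure of every convex body and by every compactly supported density that is H\"older continuous of large enough order. We find the critical H\"older order, and we show that the worst bounded densities with a fixed compact support have discrepancy of order $N^{1-1/(2n+1)}$.
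\end{abstract}
\maketitle

\section{Introduction}

Discrepancy theory asks how closely $N$ equal point masses can imitate a probability measure. One fixes a family of test sets and compares the number of points in each set with $N$ times its measure. Roth \cite{Roth} proved that, for anchored boxes in the $m$-dimensional unit cube, the mean square of this difference is at least $c(\log N)^{m-1}$. For translates and dilates of curved bodies the growth is polynomial, and the exponent reflects the geometry. It is $1-1/m$ for balls (see \cite{BCbook,Mont}), $1-1/(m-1)$ for cylinders \cite{BC}, and $2/5$ for certain planar convex bodies with corners \cite{BT}. Further intermediate exponents appear in \cite{Beretti,BM} and, in higher dimensions, in the recent paper \cite{BBM}.

Brandolini, Monguzzi and Monti \cite{BMM} brought this problem to the Heisenberg group $\Hn=\Cn\times\R$, whose product is
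\[
(w,s)\circ(z,t)=(w+z,\,s+t+[w,z]),\qquad [w,z]=\tfrac12\operatorname{Im}\sum_{j=1}^n w_j\overline{z_j}.
\]
Let $Q=2n+2$ be the homogeneous dimension and $d=2n+1$ the topological dimension. The test sets are the left translates of the cylinders $B_\rho=\{(z,t):|z|\le\rho,\ |t|\le\rho^2\}$. For a finite signed measure $\sigma$ and a probability measure $\mu$, put
\[
\cE(\sigma)=\int_0^1\int_{\Hn}|\sigma(y\circ B_\rho)|^2\,dy\,d\rho,\qquad
\cD_N(\mu)=\inf_{x_1,\dots,x_N\in\Hn}\cE\Big(\sum_{j=1}^N\delta_{x_j}-N\mu\Big).
\]
The measure $\mu$ is upper Ahlfors regular if every Kor\'anyi ball of radius $r$ has measure $O(r^Q)$. By the Vitali covering lemma, this means that $\mu$ has a bounded density. The main theorem of \cite{BMM} states that such a measure satisfies
\begin{equation}\label{eq:BMM}
\cD_N(\mu)\ge cN^{1-\frac1{Q-2}}
\end{equation}
for large $N$. The same paper gives an upper bound of order $N^{1-1/Q}$ for the Lebesgue measure on an Ahlfors regular set (with the centers $y$ ranging over that set), and conjectures that \eqref{eq:BMM} is optimal. We know of no later improvement of either bound.

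We show that the conjecture is false for $n=1$ and true for $n\ge2$, and we find the correct exponent in all cases. It is
\[
\theta_n=\max\Big\{1-\frac3{4n+3},\ 1-\frac1{2n}\Big\}=
\begin{cases}4/7&\text{if }n=1,\\ 1-\frac1{Q-2}&\text{if }n\ge2.\end{cases}
\]

\begin{thm}\label{thm:main}
Let $\mu$ be a probability measure on $\Hn$ with a density $f\in L^2(\Hn)$, for instance an upper Ahlfors regular one. There is $c>0$, depending only on $n$ and on an upper bound for $\|f\|_2$, such that
\[
\cD_N(\mu)\ge cN^{\theta_n}\qquad\text{for every }N\ge1.
\]
\end{thm}

The matching upper bound needs a mild regularity assumption, which we express in terms of the Euclidean distance of $\R^d$.

\begin{defn}
Let $0<\alpha\le1$. A bounded, compactly supported Borel probability density $f$ is \emph{$\alpha$-regular} if the functions $f_\delta(x)=\inf_{|x'-x|<\delta}f(x')$ satisfy
\[
\|f-f_\delta\|_1\le C\delta^\alpha,\qquad\|f-f_\delta\|_2\le C\delta^{\min\{\alpha,1/2\}}\qquad(0<\delta\le1).
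\]
\end{defn}

A compactly supported density that is H\"older continuous of order $\alpha$ is $\alpha$-regular. The normalized indicator of a convex body (such as a cube, a cylinder or a Kor\'anyi ball), or of a bounded Lipschitz domain, is $1$-regular. Set
\[
\alpha_n=\min\Big\{\frac12,\frac1{2n-1}\Big\},\qquad\text{so that}\qquad\theta_n=\frac{2n}{2n+1+\alpha_n}.
\]

\begin{thm}\label{thm:upper}
Let $\mu$ have an $\alpha$-regular density. If $\alpha>\alpha_n$, then
\[
cN^{\theta_n}\le\cD_N(\mu)\le CN^{\theta_n}\qquad\text{for every }N\ge1.
\]
If $\alpha\le\alpha_n$, then $\cD_N(\mu)\le C_\varepsilon N^{\frac{2n}{2n+1+\alpha}+\varepsilon}$ for every $\varepsilon>0$.
\end{thm}

Our last theorem gives the exact order for the worst measures, and shows that $\alpha_n$ cannot be replaced by a smaller number.

\begin{thm}\label{thm:rough}
\textup{(i)} Every probability measure supported in $\{|x|\le R_0\}$ satisfies $\cD_N(\mu)\le CN^{1-\frac1{Q-1}}$, with $C=C(n,R_0)$. Conversely, there are probability measures $\mu_N$ with uniformly bounded densities, supported in $\{|x|\le1\}$, such that $\cD_N(\mu_N)\ge cN^{1-\frac1{Q-1}}$ for every $N$.

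\textup{(ii)} For every $0<\alpha<1$ there is a probability measure $\mu$ whose density is compactly supported and H\"older continuous of order $\alpha$, such that $\cD_N(\mu)\ge c_\varepsilon N^{\frac{2n}{2n+1+\alpha}-\varepsilon}$ for every $\varepsilon>0$ and every $N$.
\end{thm}

Thus every number in $[\theta_n,1-\frac1{Q-1})$ is the limit of $\log\cD_N(\mu)/\log N$ for some upper Ahlfors regular measure. We do not know whether the factors $N^{\pm\varepsilon}$ are needed when $\alpha\le\alpha_n$. Aistleitner, Bilyk and Nikolov \cite{ABN} asked whether, for boxes, any measure is harder to approximate than the Lebesgue measure; see \cite{Ullrich} for a recent answer. For Heisenberg cylinders, a fixed continuous density can be harder by a power of $N$.

The geometric reason for these exponents is that left translations tilt the bases of $B_\rho$ but keep its lateral surface vertical. As in \cite{BMM}, the proof of Theorem \ref{thm:main} combines Laguerre expansions with the positivity argument of Cassels and Montgomery \cite{Mont}. In place of the heat kernel we use an average of thin tilted discs. Averaging over tilted anisotropic boxes is an idea from the commutative theory, see \cite{BT,BM,Beretti,BBM}. For Theorem \ref{thm:upper} we move most of $\mu$ onto a lattice of parallel, slightly slanted lines, and then apply jittered sampling \cite{BCbook} along them. Badly approximable slopes and randomly shifted lattices go back to Davenport \cite{Dav} and Kendall \cite{Ken}, and approximation by measures on curves is studied in \cite{EGNS}. The proof of Theorem \ref{thm:rough} uses trigonometric polynomials that vanish at prescribed points, a device from numerical integration \cite[Section 8.2]{DTU}.

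Section \ref{s:fourier} recalls the harmonic analysis that we need. Section \ref{s:main} reduces Theorem \ref{thm:main} to two estimates. These are proved in Sections \ref{s:I} and \ref{s:J}, after the preparatory Section \ref{s:laguerre}. The upper bounds are in Section \ref{s:upper}, and the lower bounds of Theorem \ref{thm:rough} are in Section \ref{s:rough}.

We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on $n$ and on data that have been fixed, and $A\approx B$ if $A\lesssim B\lesssim A$. We put $\langle x\rangle=1+|x|$. A dot denotes the real scalar product, so that $[w,z]=\frac12Jw\cdot z$ with $Jw=-iw$. A hat always denotes the Euclidean Fourier transform, $\widehat\sigma(\xi,\lambda)=\int e^{-i(\xi\cdot z+\lambda t)}d\sigma(z,t)$, and $*$ denotes the Euclidean convolution.

\section{The Fourier transform of radial functions}\label{s:fourier}

We use the group Fourier transform in its twisted convolution form. Fix $\lambda\ne0$. For a finite measure $\sigma$ on $\Hn$, define the measure $\sigma^\lambda$ on $\Cn$ by $\int a\,d\sigma^\lambda=\int a(z)e^{-i\lambda t}d\sigma(z,t)$. For a function $h$ and a measure or function $F$ on $\Cn$, let
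\[
\tau_zh(w)=e^{i\lambda[w,z]}h(w-z),\qquad T(h)F=\int\tau_zh\,dF(z).
\]
The unitary operators $\tau_z$ commute with the twisted Laplacian
\[
\cL=-\Delta-i\lambda Jz\cdot\nabla+\tfrac14\lambda^2|z|^2 .
\]
For $k=0,1,\dots$, let $L_k^{n-1}$ be the Laguerre polynomial of type $n-1$, and put
\[
E=(2k+n)|\lambda|,\qquad
\varphi_k(z)=\binom{k+n-1}{k}^{-1}L_k^{n-1}\big(\tfrac12|\lambda||z|^2\big)e^{-|\lambda||z|^2/4},\qquad
\widetilde h(\lambda,k)=\int_{\Cn}h\varphi_k\,dz .
\]
The following facts are standard; see \cite[Chapters 1 and 2]{T1} and \cite[Chapters 1--3]{T2}.

\begin{prop}
The operators $\Pi_k=(|\lambda|/2\pi)^n\binom{k+n-1}{k}T(\varphi_k)$ are the orthogonal projections of $L^2(\Cn)$ onto the eigenspaces of $\cL$, with eigenvalues $E$, and their sum is the identity. Moreover:
\begin{enumerate}
\item $\Pi_k\varphi_k=\varphi_k$, $|\varphi_k|\le\varphi_k(0)=1$, and $\|\varphi_k\|_2^2\le(2\pi/|\lambda|)^n$;
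\item $\Pi_kT(h)=\widetilde h(\lambda,k)\Pi_k$ for every radial $h\in L^1(\Cn)$;
\item $\sum_k\Pi_ka$ converges uniformly to $a$ for every Schwartz function $a$.
\end{enumerate}
\end{prop}

We also need the classical formula
\begin{equation}\label{eq:selfdual}
\int_{\Cn}e^{i\lambda[w,z]}\varphi_k(z)\,dz=(-1)^k(4\pi/|\lambda|)^n\varphi_k(w),
\end{equation}
which follows by taking the Fourier transform of the Gaussian generating function of the Laguerre functions.

If $F$ is a finite complex measure, then $\Pi_kF\in L^2(\Cn)$. Since (2) is an identity between kernels, it applies to $F$. Together with (3) it gives
\begin{equation}\label{eq:parseval}
\|T(h)F\|_2^2=\sum_k|\widetilde h(\lambda,k)|^2\|\Pi_kF\|_2^2,\qquad
\int T(h)F\,d\overline F=\sum_k\widetilde h(\lambda,k)\|\Pi_kF\|_2^2 .
\end{equation}
The first identity holds for radial $h\in L^1\cap L^2$, and the second for radial Schwartz functions.

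A left translate of $B_\rho$ has the form
\begin{equation}\label{eq:cyl}
(w,s)\circ B_\rho=\{(z,t):|z-w|\le\rho,\ |t-s-[w,z]|\le\rho^2\}.
\end{equation}
Hence the Fourier transform of $s\mapsto\sigma((w,s)\circ B_\rho)$ is $2\lambda^{-1}\sin(\lambda\rho^2)\,T(\one_{\{|z|\le\rho\}})\sigma^\lambda(w)$. Plancherel's theorem and \eqref{eq:parseval} yield
\begin{equation}\label{eq:energy}
\cE(\sigma)=\frac1{2\pi}\int_\R\sum_kW(\lambda,k)\|\Pi_k\sigma^\lambda\|_2^2\,d\lambda,
\end{equation}
where
\[
W(\lambda,k)=\frac4{\lambda^2}\int_0^1\sin^2(\lambda\rho^2)\,U(\rho)^2d\rho,\qquad U(\rho)=\int_{|z|\le\rho}\varphi_k(z)\,dz.
\]

\section{Proof of the main result}\label{s:main}

Fix a radial probability density $\psi\in C_c^\infty(\Cn)$, supported in $\{|w|\le1/32\}$, such that
\[
\Psi(z)=\int\psi(w)e^{i[w,z]}dw\ge0 .
\]
The convolution square of a radial bump function will do. Then $\Psi$ is a radial Schwartz function and $\Psi\le\Psi(0)=1$. Given $X\ge1$, we set
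\begin{equation}\label{eq:h}
h_\lambda(z)=\Psi(Xz)\Psi(\lambda z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P=\sum_{j=1}^N\delta_{x_j}$, $\sigma=P-N\mu$ and $X,R\ge1$. By \eqref{eq:energy},
\begin{equation}\label{eq:IJ}
2\pi\,\cE(\sigma)\ge\Big(\inf_{0<|\lambda|\le R,\ k\ge0}\frac{W(\lambda,k)}{|\widetilde{h_\lambda}(\lambda,k)|}\Big)
\int_{-R}^R\sum_k|\widetilde{h_\lambda}(\lambda,k)|\,\|\Pi_k\sigma^\lambda\|_2^2\,d\lambda=\mathcal I\cdot\mathcal J .
\end{equation}
We show in Sections \ref{s:I} and \ref{s:J} that, with constants depending only on $n$,
\begin{align}
\mathcal I&\gtrsim\big(X\min\{X,R\}^2+R^2\big)^{-1},\label{eq:I}\\
\mathcal J&\ge\tfrac12NR-C_1N^2X^{-2n}\|f\|_2^2.\label{eq:J}
\end{align}
Let $A\ge\max\{1,4C_1\|f\|_2^2\}$ and impose $X^{2n}R=AN$, so that $\mathcal J\ge NR/4$. The choice $R=X^{3/2}$ gives $X=(AN)^{2/(4n+3)}$ and
\[
\cE(\sigma)\gtrsim NX^{-3/2}=N(AN)^{-3/(4n+3)}.
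\]
The choice $R=1$ gives $\cE(\sigma)\gtrsim N/X=N(AN)^{-1/(2n)}$. The theorem follows from the better of these two bounds.
\end{proof}

\section{Upper bounds for the minimal quadratic discrepancy}\label{s:upper}

In this section all measures are supported in a fixed ball $\{|x|\le R_0\}$. Note that $\cE^{1/2}$ is a seminorm. By Minkowski's inequality it is at most a constant times the total variation.

\subsection{Jittered sampling}

\begin{lem}\label{lem:jitter}
Let $\omega$ be a positive measure of mass $m$. There is a sum $P$ of $\lfloor m\rfloor$ Dirac masses with $\cE(P-\omega)\lesssim1+m^{1-1/d}$. If $\omega$ is carried by $L$ lines, there is such a sum with $\cE(P-\omega)\lesssim1+L$.
\end{lem}

\begin{proof}
By \eqref{eq:cyl}, the symmetric difference of $B_\rho$ and $(w,s)\circ B_\rho$ has measure $O(|w|+|s|)$ for $\rho\le1$. Also, $x\in y\circ B_\rho$ if and only if $y\in x\circ B_\rho$. By left invariance of the Lebesgue measure, it follows that $\cE(\delta_x-\delta_{x'})\lesssim|x^{-1}\circ x'|\lesssim|x-x'|$ whenever $|x|,|x'|\le R_0$.

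We may assume $m\ge1$. Suppose that $\omega=\omega_0+\sum_{i=1}^{\lfloor m\rfloor}\omega_i$, where $\omega_0\ge0$ has mass less than $1$ and the other $\omega_i$ are probability measures. Choose independent points $x_i$ with laws $\omega_i$. The cross terms have mean zero, so
\[
\mathbb E\,\cE\Big(\sum_{i\ge1}(\delta_{x_i}-\omega_i)\Big)=\frac12\sum_{i\ge1}\iint\cE(\delta_x-\delta_{x'})\,d\omega_i(x)\,d\omega_i(x')\lesssim\sum_{i\ge1}\operatorname{diam}(\operatorname{supp}\omega_i).
\]
Since $\cE(\omega_0)\lesssim1$, it suffices to find decompositions for which the last sum is small.

In the first case, cover the ball by a grid of $O(m)$ cubes of side $m^{-1/d}$, ordered so that consecutive cubes are adjacent. Following this order, cut $\omega$ into pieces of unit mass, splitting the mass of a cube when necessary. A piece that spans $l$ consecutive cubes has diameter $O(lm^{-1/d})$, and the numbers $l$ add up to $O(m)$.

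In the second case, traverse the $L$ chords of the ball one after another and cut in the same way. At most $L$ pieces use more than one chord, and each of them has diameter at most $2R_0$. The diameters of the other pieces add up to at most $2R_0L$.
\end{proof}

Taking $\omega=N\mu$ proves the upper bound in Theorem \ref{thm:rough}(i).

\subsection{A smooth minorant}

We shall use the following elementary implication, obtained by averaging Plancherel's identity over $|h|\le1/Y$:
\begin{equation}\label{eq:tail}
\|F(\cdot+h)-F\|_2\lesssim|h|^\beta\ \text{ for all }h\qquad\Longrightarrow\qquad\int_{|\zeta|\ge Y}|\widehat F(\zeta)|^2d\zeta\lesssim Y^{-2\beta}.
\end{equation}

Fix an $\alpha$-regular density $f$ and $0<\varepsilon<1$, and put $\beta=\min\{\alpha,1/2\}$. For $X\ge1$ let
\[
\delta=X^{-1+\varepsilon},\qquad g=f_\delta*\phi,
\]
where $\phi=\delta^{-d}\phi_0(\cdot/\delta)$ and $\phi_0$ is a fixed smooth probability density supported in $\{|x|<1\}$. Then
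\begin{equation}\label{eq:g}
0\le g\le f,\qquad\int(f-g)\lesssim\delta^\alpha,\qquad|\nabla^Mg|\lesssim_M\delta^{-M},\qquad\|g(\cdot+h)-g\|_2\lesssim|h|^\beta .
\end{equation}
Only the last property needs an argument. If $|h|<r\le1$, then
\[
|f(x+h)-f(x)|\le(f-f_r)(x+h)+(f-f_r)(x).
\]
Hence $f$, and therefore $f*\phi$, has this property. For the difference $f*\phi-g=(f-f_\delta)*\phi$, the corresponding norm is $\lesssim\min\{1,|h|/\delta\}\delta^\beta\le|h|^\beta$.

\begin{lem}\label{lem:shell}
Let $Y\ge X$ and $0<S\le Y/(4R_0+4)$. Let $\Omega(Y,S)$ be the set of $(\xi,\lambda)$ with $Y\le|\xi|\le2Y$ and $S\le|\lambda|\le4S$. Then
\[
\int_0^1\int_{\Hn}\int_{\Omega(Y,S)}\big|\widehat{g\one_{y\circ B_\rho}}(\xi,\lambda)\big|^2d\xi\,d\lambda\,dy\,d\rho\lesssim Y^{-1}S\langle S\rangle^{-1-2\beta}.
\]
\end{lem}

\begin{proof}
Fix $\rho$. Only a bounded set of centers $y=(w,s)$ contributes, and $|w|\le R_0+1$ on this set. Put
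\[
G(z)=\int_{|t-s|\le\rho^2}g(z,t+[w,z])e^{-i\lambda t}dt.
\]
By \eqref{eq:cyl}, $\widehat{g\one_{y\circ B_\rho}}(\xi,\lambda)$ is the Fourier transform of $G(z)\one_{\{|z-w|\le\rho\}}$ at the point $\xi'=\xi+\frac\lambda2Jw$. On $\Omega(Y,S)$ we have $|\xi'|\ge Y/2$.

Write $\one_{\{|z|\le\rho\}}=b_0+b_1$, where $b_0$ is the part with frequencies of modulus at most $Y/4$. Then $\|b_0\|_2\lesssim1$, and $\|b_1\|_2^2\lesssim Y^{-1}$ by \eqref{eq:tail}. On $\{|\xi'|\ge Y/2\}$, the Fourier transform of $G\,b_0(\cdot-w)$ involves only the values $\widehat G(\eta)$ with $|\eta|\ge Y/4$. By \eqref{eq:g} we have $|\widehat G(\eta)|\lesssim_M(\delta|\eta|)^{-M}$. Since $\delta Y\ge Y^\varepsilon$, this gives $\int_{|\eta|\ge Y/4}|\widehat G|\lesssim Y^{-2}$. By Young's inequality and Plancherel's theorem, the integral in $\xi$ is therefore
\[
\lesssim Y^{-4}+\int|G(z)|^2|b_1(z-w)|^2dz.
\]
The first term contributes $O(SY^{-4})$, which is acceptable because $\langle S\rangle\lesssim Y$.

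For the second term, Plancherel's theorem in $s$ gives, uniformly in $w$,
\[
\int_\R|G(z)|^2ds\lesssim\int_\R|g^{\lambda'}(z)|^2\langle\lambda-\lambda'\rangle^{-2}d\lambda'.
\]
Integrating in $w$, and then in $z$ and $\lambda$, we bound its contribution by a constant times
\[
Y^{-1}\int_{S\le|\lambda|\le4S}\int_\R\|g^{\lambda'}\|_2^2\,\langle\lambda-\lambda'\rangle^{-2}d\lambda'\,d\lambda .
\]
If $S\le1$, the double integral is $O(S)$. If $S>1$, the range $|\lambda'|\le S/2$ gives $O(S^{-1})$, and the range $|\lambda'|>S/2$ gives $O(S^{-2\beta})$ by \eqref{eq:tail} and \eqref{eq:g}. As $2\beta\le1$, the lemma follows.
\end{proof}

\subsection{A lattice of slanted lines}

Let $\gamma=\min\{\alpha,\alpha_n\}=\min\{\beta,1/(2n-1)\}$.

\begin{prop}\label{prop:lines}
There is a positive measure $\nu$, supported in $\{|x|\le R_0\}$ and carried by $O(X^{2n})$ lines, such that $|\nu(\Hn)-\int g|\lesssim_M X^{-M}$ for every $M$, and
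\[
\cE(\nu-g\,dx)\lesssim X^{-2n-2-2\gamma}.
\]
If $\alpha=\alpha_n$, the last bound is to be multiplied by $\log(2X)$.
\end{prop}

\begin{proof}
Let $\vartheta=2^{1/(2n)}$, and let $v\in\R^{2n}$ be the positive multiple of $(1,\vartheta,\dots,\vartheta^{2n-1})$ of length $1/(4R_0+4)$. For $p\in\Z^{2n}\setminus\{0\}$, the number $\sum_jp_j\vartheta^{j-1}$ is a nonzero algebraic integer in a field of degree $2n$, and all its conjugates are $O(|p|)$. Its norm is a nonzero integer, so
\begin{equation}\label{eq:dioph}
|p\cdot v|\gtrsim|p|^{-(2n-1)}.
\end{equation}

Choose $a,b\in[1,2]$, $u\in[0,2\pi]^{2n}$ and $\Theta\in SO(2n)$ uniformly and independently. Define $\nu$ by
\[
\int H\,d\nu=\Big(\frac{2\pi}{aX}\Big)^{2n}\sum_{j\in\Z^{2n}}\int_\R(Hg)\Big(\Theta\Big(\frac{2\pi j+u}{aX}+btv\Big),t\Big)dt .
\]
Only $O(X^{2n})$ of these lines meet the support of $g$. For a bounded Borel function $H$, the right side is a bounded periodic function of $u$. A change of variables shows that its $p$-th Fourier coefficient is $\widehat{Hg}(\zeta_p)$, where
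\[
\zeta_p=(aX\Theta p,\,-abX\,p\cdot v).
\]
Taking $H=1$ and using $|\widehat g(\zeta_p)|\lesssim_M(X^\varepsilon|p|)^{-M}$, we obtain the estimate for the mass, for every choice of the parameters.

Next take $H=\one_B$ with $B=y\circ B_\rho$. Parseval's identity in $u$ gives
\[
\mathbb E\Big|\nu(B)-\int_Bg\Big|^2=\sum_{p\ne0}\mathbb E\big|\widehat{g\one_B}(\zeta_p)\big|^2 .
\]
Fix $p\neq0$ and let $Y=X|p|$ and $S=X|p\cdot v|$. The first component of $\zeta_p$ has density $O(Y^{-2n})$. Given the first component, the second has density at most $1/S$. So $\zeta_p$ has density $O(Y^{-2n}S^{-1})$, and it lies in $\Omega(Y,S)$. Integrating in $y$ and $\rho$ and applying Lemma \ref{lem:shell}, we get
\[
\mathbb E\,\cE(\nu-g\,dx)\lesssim X^{-2n-1}\sum_{p\ne0}|p|^{-2n-1}\langle Xp\cdot v\rangle^{-1-2\beta}.
\]

By \eqref{eq:dioph}, the numbers $Xp\cdot v$ with $|p|<2^{j+1}$, including $p=0$, have mutual distances $\gtrsim s_j=X2^{-j(2n-1)}$. Moreover $\sum_{l\ge1}\langle ls_j\rangle^{-1-2\beta}\lesssim\min\{s_j^{-1},s_j^{-1-2\beta}\}$. Splitting into the shells $2^j\le|p|<2^{j+1}$, we see that the sum over $p$ is
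\[
\lesssim\sum_{j\ge0}\min\big\{X^{-1}2^{-2j},\ X^{-1-2\beta}2^{2j(\beta(2n-1)-1)}\big\}.
\]
Use the first entry when $2^j>X^{1/(2n-1)}$ and the second entry otherwise. The result is
\[
\lesssim X^{-1-2/(2n-1)}+X^{-1-2\beta}\lesssim X^{-1-2\gamma},
\]
with an extra factor $\log(2X)$ if $\beta(2n-1)=1$. This equality forces $\alpha=\alpha_n$. Some choice of the parameters does at least as well as the mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The lower bound is Theorem \ref{thm:main}. Let $X=N^{1/(d+\gamma)}$, so that $N^2X^{-2n-2-2\gamma}=X^{2n}$, and write
\[
N\mu=N\nu+N(f-g)\,dx-N(\nu-g\,dx).
\]
Apply the second part of Lemma \ref{lem:jitter} to $N\nu$ and the first part to $N(f-g)\,dx$. This produces $N+O(1)$ points. Adding or deleting $O(1)$ points changes $\cE^{1/2}$ by $O(1)$. By Proposition \ref{prop:lines} and \eqref{eq:g},
\[
\cD_N(\mu)\lesssim X^{2n}+(N\delta^\alpha)^{2n/d},\qquad\text{where}\quad N\delta^\alpha=X^{d+\gamma-\alpha+\varepsilon\alpha},
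\]
with an extra factor $\log(2X)$ if $\alpha=\alpha_n$.

If $\alpha>\alpha_n$, take $\varepsilon=1-\alpha_n/\alpha$. Then $N\delta^\alpha=X^d$ and $\cD_N(\mu)\lesssim X^{2n}=N^{\theta_n}$. If $\alpha\le\alpha_n$, then $\gamma=\alpha$ and $\cD_N(\mu)\lesssim X^{2n+\varepsilon}$ for every fixed $\varepsilon$.
\end{proof}

\section{Estimates for Laguerre functions}\label{s:laguerre}

We call a pair $(\lambda,k)$ \emph{inner} if $16\sqrt E<|\lambda|$, and \emph{outer} otherwise. In both cases $|\lambda|\le E$. For large $k$, estimates of the following kind are obtained in \cite[Section 7]{BMM} from uniform asymptotic expansions. We need them for all $k$, and we give a direct proof.

\begin{lem}\label{lem:W}
We have
\[
W(\lambda,k)\gtrsim
\begin{cases}
\langle\lambda\rangle^{-2n-2}&\text{if $(\lambda,k)$ is inner},\\
\langle\lambda\rangle^{-2}\langle E\rangle^{-n-1/2}&\text{if $(\lambda,k)$ is outer}.
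\end{cases}
\]
\end{lem}

\begin{proof}
Write $\varphi_k(z)=\varphi(r)$ with $r=|z|$, and let $\omega=\sqrt E$. The equation $\cL\varphi_k=E\varphi_k$ reads
\[
(r^{2n-1}\varphi')'=-r^{2n-1}q\varphi,\qquad q(r)=E-\tfrac14\lambda^2r^2 .
\]
For $r\le1/\omega$ we have $0\le q\le E$. Since $|\varphi|\le1$, this gives $|\varphi'|\le Er/(2n)$, and so
\begin{equation}\label{eq:near0}
\varphi(r)\ge3/4\qquad(0\le r\le1/\omega).
\end{equation}
Let $E_0$ be a large constant. If $E\le E_0$, then $|\lambda|\le E_0$, and by \eqref{eq:near0} the range $\rho\le E_0^{-1/2}$ already gives $W\gtrsim1$. From now on let $E>E_0$.

\emph{Inner pairs.} Here $|\lambda|$ is large. The explicit formula for Laguerre polynomials gives, for $x\ge0$,
\[
\frac{|L_k^{n-1}(x)|}{L_k^{n-1}(0)}\le\sum_{j=0}^k\binom kj\frac{x^j}{j!}\le\sum_{j\ge0}\frac{(kx)^j}{j!^2}\le e^{2\sqrt{kx}}.
\]
Thus $|\varphi(r)|\le e^{\omega r-|\lambda|r^2/4}\le e^{-|\lambda|r^2/8}$ for $r\ge1/2$. By \eqref{eq:selfdual} with $w=0$, we get $|U(\rho)|=(4\pi/|\lambda|)^n+O(e^{-c|\lambda|})$ for $1/2\le\rho\le1$. Since $\int_{1/2}^1\sin^2(\lambda\rho^2)d\rho\gtrsim1$, the claim follows.

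\emph{Outer pairs.} Now $3E/4\le q\le E$ for $r\le1/16$. The function $y=r^{n-1/2}\varphi$ solves $y''+qy=\kappa r^{-2}y$, with $\kappa=(n-\frac12)(n-\frac32)$. Hence, on $[1/\omega,1/16]$, the function $Z=y'^2+qy^2$ satisfies
\[
|Z'|=|2\kappa r^{-2}yy'+q'y^2|\lesssim(\omega^{-1}r^{-2}+1)Z .
\]
The factor in front of $Z$ has integral $O(1)$ over this interval. By \eqref{eq:near0}, it follows that $Z\gtrsim Z(1/\omega)\gtrsim\omega^{3-2n}$ there. Since $U'$ is a constant multiple of $r^{n-1/2}y$, on $I_0=[1/32,1/16]$ we obtain
\[
A:=|U'|+\omega^{-1}|U''|\approx|y|+\omega^{-1}|y'|\gtrsim\omega^{1/2-n},\qquad|U'''|\lesssim\omega^2A .
\]

Divide $I_0$ into equal intervals of length $\ell\in[\eta/(2\omega),\eta/\omega]$, where $\eta\le1/32$ is a small constant. Let $I$ be one of them, and let $r_0$ maximize $A$ on $I$. Let $p$ be the Taylor polynomial of $U$ of degree two at $r_0$. Then $|U-p|\lesssim\ell^3\omega^2A(r_0)$ on $I$. All norms on quadratic polynomials are equivalent, so
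\[
\Big(\frac1\ell\int_Ip^2\Big)^{1/2}\gtrsim\ell|U'(r_0)|+\ell^2|U''(r_0)|\ge\ell^2\omega A(r_0).
\]
The constants in these two estimates do not depend on $\eta$. Fixing $\eta$ small enough, we conclude that
\begin{equation}\label{eq:local}
\int_IU^2\gtrsim\ell\,\omega^{-2n-1}.
\end{equation}

If $|\lambda|\le256$, then $|\sin(\lambda r^2)|\gtrsim|\lambda|$ on all of $I_0$. If $|\lambda|>256$, then $\lambda r^2$ sweeps an interval of length at least $3/4$ as $r$ runs over $I_0$, so $|\sin(\lambda r^2)|\ge1/8$ on a subset of $I_0$ of measure $\gtrsim1$. On each $I$ the quantity $\lambda r^2$ varies by at most $2\eta\le1/16$. Hence $|\sin(\lambda r^2)|\ge1/16$ on every $I$ that meets this subset. In both cases, summing \eqref{eq:local} gives $W\gtrsim\langle\lambda\rangle^{-2}\omega^{-2n-1}$.
\end{proof}

\begin{lem}\label{lem:decay}
Let $(\lambda,k)$ be outer, with $|\lambda|\ge1$, and let $a\in C^\infty(\Cn)$ be supported in $\{|z|\le1/16\}$. Then $\|\Pi_ka\|_2\lesssim_M E^{-M}\|a\|_{C^{4M}}$ for every integer $M\ge0$.
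\end{lem}

\begin{proof}
Let $q=E-\lambda^2|z|^2/4$. On $\{|z|\le1/16\}$ we have $q\ge3E/4$, and each derivative of $E/q$ is bounded uniformly in $(\lambda,k)$. Put $a_1=-(\Delta+i\lambda Jz\cdot\nabla)(a/q)$. Then $a-a_1=(E-\cL)(a/q)$, so $\Pi_ka=\Pi_ka_1$. The function $a_1$ is supported in the same ball. Since $|\lambda|\le16\sqrt E$, it satisfies $\|a_1\|_{C^m}\lesssim_m E^{-1/2}\|a\|_{C^{m+2}}$. Repeat this step $2M$ times.
\end{proof}

\section{Estimate for the term $\mathcal I$ in \eqref{eq:IJ}}\label{s:I}

To prove \eqref{eq:I} we bound $|\widetilde{h_\lambda}|/W$ from above for $0<|\lambda|\le R$. We repeatedly use the inequality $|\widetilde h|\le\|h\|_1$.

\subsection{The range $|\lambda|\le X$}
By \eqref{eq:h}, $h_\lambda(z)=H(Xz)$, where $H$ is radial and stays in a bounded subset of the Schwartz space. On radial functions $\cL=-\Delta+\lambda^2|z|^2/4$, and $\lambda^2X^{-2}\le X^2$. Therefore $\|\cL^mh_\lambda\|_1\lesssim_m X^{2m-2n}$. Since $\int(\cL^mh_\lambda)\varphi_k=E^m\widetilde{h_\lambda}(\lambda,k)$, the cases $m=0$ and $m=n+1$ give
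\[
|\widetilde{h_\lambda}(\lambda,k)|\lesssim X^{-2n}(1+E/X^2)^{-n-1}.
\]
For inner and outer pairs alike, Lemma \ref{lem:W} gives $W^{-1}\lesssim\langle\lambda\rangle^2(X+\sqrt E)^{2n+1}$. Hence
\[
|\widetilde{h_\lambda}|/W\lesssim X\langle\lambda\rangle^2\lesssim X\min\{X,R\}^2 .
\]

\subsection{The range $|\lambda|>X$}
If $(\lambda,k)$ is inner, then $|\widetilde{h_\lambda}|\le|\lambda|^{-2n}\|\Psi\|_1$, and Lemma \ref{lem:W} gives $|\widetilde{h_\lambda}|/W\lesssim\lambda^2\le R^2$.

Suppose that $(\lambda,k)$ is outer. Let $s=X/|\lambda|<1$ and $a=\psi*\big(s^{-2n}\psi(\cdot/s)\big)$. Then $h_\lambda(z)=\int a(w)e^{i\lambda[w,z]}dw$. The function $a$ is supported in $\{|w|\le1/16\}$, and $\|a\|_{C^m}\le\|\psi\|_{C^m}$. By \eqref{eq:selfdual} and Lemma \ref{lem:decay},
\[
|\widetilde{h_\lambda}(\lambda,k)|=(4\pi/|\lambda|)^n\Big|\int a\varphi_k\Big|\lesssim\|\Pi_ka\|_2\|\varphi_k\|_2\lesssim E^{-n-2}.
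\]
Here $W^{-1}\lesssim E^{n+3/2}$, so $|\widetilde{h_\lambda}|/W\lesssim1$. This completes the proof of \eqref{eq:I}.

\section{Estimate for the term $\mathcal J$ in \eqref{eq:IJ}}\label{s:J}

The Fej\'er kernel $\mathcal F(t)=\int_{-1}^1(1-|\lambda|)e^{i\lambda t}d\lambda$ is nonnegative and $\mathcal F(0)=1$. Hence the kernel
\[
K(z,t)=\int_{-R}^R\Big(1-\frac{|\lambda|}R\Big)h_\lambda(z)e^{i\lambda t}d\lambda=R\,\Psi(Xz)\int\psi(w)\,\mathcal F\big(R(t+[w,z])\big)dw
\]
is nonnegative and $K(0,0)=R$. It is an average of bumps adapted to tilted discs of radius $1/X$ and thickness $1/R$. Write $x_j=(z_j,t_j)$. By the second identity in \eqref{eq:parseval},
\[
NR\le\sum_{i,j=1}^NK\big(z_i-z_j,\,t_i-t_j+[z_i,z_j]\big)=\int_{-R}^R\Big(1-\frac{|\lambda|}R\Big)\sum_k\widetilde{h_\lambda}(\lambda,k)\|\Pi_kP^\lambda\|_2^2\,d\lambda .
\]
Now $\|\Pi_kP^\lambda\|_2^2\le2\|\Pi_k\sigma^\lambda\|_2^2+2N^2\|\Pi_kf^\lambda\|_2^2$. Moreover $|\widetilde{h_\lambda}|\le X^{-2n}\|\Psi\|_1$, and $\int_\R\sum_k\|\Pi_kf^\lambda\|_2^2\,d\lambda=2\pi\|f\|_2^2$. Therefore
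\[
NR\le2\mathcal J+4\pi\|\Psi\|_1N^2X^{-2n}\|f\|_2^2,
\]
which is \eqref{eq:J}.

\section{Lower bounds for rough densities}\label{s:rough}

\subsection{A cone of Euclidean frequencies}

\begin{lem}\label{lem:cone}
Fix a real function $\chi=\chi(z)\in C^\infty(\Cn)$ supported in $\{|z|\le1/32\}$. For every finite signed measure $\sigma$ on $\Hn$,
\[
\int_{|\lambda|\ge1}\int_{|\xi|\le|\lambda|/64}|\widehat{\chi\sigma}(\xi,\lambda)|^2|\lambda|^{-d-1}d\xi\,d\lambda\lesssim\cE(\sigma).
\]
\end{lem}

\begin{proof}
Fix $|\lambda|\ge1$ and put $\Sigma=\sum_kW(\lambda,k)\|\Pi_k\sigma^\lambda\|_2^2$. For $|w|\le1/32$ let $a_w=\chi(\cdot+w)$, so that $\tau_wa_w(z)=\chi(z)e^{-i\lambda[w,z]}$. Then
\[
\widehat{\chi\sigma}\big(-\tfrac\lambda2Jw,\lambda\big)=\int\overline{\tau_wa_w}\,d\sigma^\lambda=\sum_k\int\Pi_k\sigma^\lambda\ \overline{\tau_wa_w}\,dz .
\]
For outer pairs, Lemma \ref{lem:decay} gives $\|\Pi_k\tau_wa_w\|_2=\|\Pi_ka_w\|_2\lesssim E^{-n-2}$. Since $W^{-1}\lesssim E^{n+3/2}$ and $E\ge2k+1$, the Cauchy--Schwarz inequality shows that the outer terms add up to $O(\Sigma^{1/2})$.

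The inner terms add up to $\widehat{\chi F}(-\frac\lambda2Jw)$, where $F$ is the finite sum of the corresponding functions $\Pi_k\sigma^\lambda$. By Plancherel's theorem and Lemma \ref{lem:W},
\[
\int\big|\widehat{\chi F}\big(-\tfrac\lambda2Jw\big)\big|^2dw\lesssim|\lambda|^{-2n}\|F\|_2^2\lesssim\lambda^2\Sigma .
\]
The substitution $\xi=-\frac\lambda2Jw$ now gives $\int_{|\xi|\le|\lambda|/64}|\widehat{\chi\sigma}|^2d\xi\lesssim|\lambda|^{d+1}\Sigma$. We conclude by \eqref{eq:energy}.
\end{proof}

\subsection{Clustered points}

Fix a smooth probability density $f_0$ supported in $\{|x|\le1/200\}$. Given numbers $a_l\ge0$ with $\sum_l a_l\le1/2$, let $\mu$ have the density
\begin{equation}\label{eq:weier}
f(z,t)=\kappa f_0(z,t)\Big(1+\sum_{l\ge1}a_l\cos(2^lt)\Big),
\end{equation}
where $\kappa\in[2/3,2]$ is the normalizing constant. Let $P$ be the sum of the Dirac masses at $N$ points, and let $\sigma=P-N\mu$. We call a point $(z,t)$ of $P$ \emph{relevant} if $|z|\le1/100$. All balls below are closed Euclidean balls.

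\begin{lem}\label{lem:cluster}
For every integer $K\ge1$ there are constants $c_K,c,C>0$ with the following property. Let $Y=2^j\ge C$ and $r\ge0$. If the relevant points can be covered by at most $c_KY^d$ balls of radius $r$, then
\[
Y^{(d+1)/2}\cE(\sigma)^{1/2}\ge N\big(ca_j-CY^{-2}-C(Yr)^K\big).
\]
\end{lem}

\begin{proof}
Let $V$ be the span of the functions $e^{ip\cdot x}$ with $p\in\Z^d$ and $|p|\le Y/(200K)$. We regard it as a subspace of $L^2$ of the torus $\R^d/2\pi\Z^d$ with normalized measure. Let $(e_i)$ be an orthonormal basis of the subspace of functions in $V$ that vanish at the centers of the balls. Put
\[
g_0=\frac1{\dim V}\sum_i|e_i|^2,\qquad g=g_0^K .
\]
For an orthonormal basis of all of $V$, the sum of the squared moduli is identically $\dim V$. Hence $0\le g\le1$, and the mean of $1-g$ is at most $Kc_KY^d/\dim V$. As $\dim V\approx(Y/K)^d$, we can fix $c_K$ so small that $\int f_0g\ge1/2$. The frequencies of $g$ satisfy $|p|\le Y/100$. Bernstein's inequality gives $|\nabla g_0|\le Y$, so $g\le(Yr)^K$ at the relevant points.

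Let $0\le\chi\le1$ be smooth, equal to $1$ for $|z|\le1/200$ and to $0$ for $|z|\ge1/100$. For $\eta\in\R^d$ with $|\eta|<1/2$, set
\[
\Gamma(\eta)=\int g(x)e^{-iYt}e^{-i\eta\cdot x}\chi(z)\,d\sigma(x),\qquad x=(z,t).
\]
The measure $P$ contributes at most $N(Yr)^K$ in modulus. To evaluate the contribution of $\mu$, write
\[
e^{-iYt}\Big(1+\sum_la_l\cos(2^lt)\Big)=\frac{a_j}2+\sum_{|m|\ge Y/2}b_me^{imt},\qquad\sum_m|b_m|\le2 .
\]
We have $\operatorname{Re}\int f_0ge^{-i\eta\cdot x}dx\ge1/4$. Since $\widehat{f_0}$ decays rapidly and $g$ has only frequencies $|p|\le Y/100$, we also have $\int f_0ge^{-i\eta\cdot x}e^{imt}dx=O(Y^{-2})$ uniformly for $|m|\ge Y/2$. Thus
\[
|\Gamma(\eta)|\ge N\big(a_j/12-CY^{-2}-(Yr)^K\big).
\]
On the other hand, expanding $g$ and applying the Cauchy--Schwarz inequality gives
\[
|\Gamma(\eta)|^2\le\sum_{|p|\le Y/100}\big|\widehat{\chi\sigma}\big((0,Y)+\eta-p\big)\big|^2 .
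\]
The open balls of radius $1/2$ around the points $(0,Y)-p$ are disjoint. For large $Y$ they lie in the cone of Lemma \ref{lem:cone}, and $\lambda\approx Y$ on them. Hence $\int_{|\eta|<1/2}|\Gamma(\eta)|^2d\eta\lesssim Y^{d+1}\cE(\sigma)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}\textup{(i)}]
The upper bound was proved in Section \ref{s:upper}. For the lower bound take $K=1$ and $r=0$. Choose $Y=2^j\approx N^{1/d}$, larger than a suitable constant, with $c_KY^d\ge N$. Let $\mu_N$ be given by \eqref{eq:weier} with $a_j=1/2$ and all other $a_l$ equal to zero. Lemma \ref{lem:cluster} applies to every choice of $N$ points, and gives $\cE(\sigma)\gtrsim N^2Y^{-d-1}\approx N^{1-1/d}$.
\end{proof}

\subsection{Separated points}

\begin{proof}[Proof of Theorem \ref{thm:rough}\textup{(ii)}]
In \eqref{eq:weier} take $a_l=c_\alpha2^{-l\alpha}$ with $c_\alpha>0$ small. The series is a Weierstrass function, so $f$ is H\"older continuous of order $\alpha$. Fix $0<\varepsilon<1/2$ and an integer $K\ge2(d+1)/\varepsilon$. Let
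\[
Y=2^j\approx N^{1/(d+\alpha)},\qquad r=Y^{-1-\varepsilon},\qquad\Lambda=Y^{1+2\varepsilon}.
\]
It suffices to prove that $\cE(\sigma)\gtrsim Y^{d-1-3\varepsilon}$ for every choice of $N$ points. By Theorem \ref{thm:main} we may assume that $N$ is large.

If the relevant points can be covered by at most $c_KY^d$ balls of radius $r$, then Lemma \ref{lem:cluster} gives $\cE(\sigma)\gtrsim N^2Y^{-2\alpha-d-1}\approx Y^{d-1}$. Otherwise there are relevant points $y_1,\dots,y_S$, with $c_KY^d<S\le N$, whose mutual distances exceed $r$. We show that each of them makes its own contribution to $\cE(\sigma)$.

Every ball $B(y_i,s)$ satisfies $1\le P(B(y_i,s))\le N$. So there is $r_i\in\{2^{-1}r,\dots,2^{-K}r\}$ with
\begin{equation}\label{eq:doubling}
P(B(y_i,r_i))\le N^{1/K}P(B(y_i,r_i/2)).
\end{equation}
Fix a smooth function $0\le\phi\le1$, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. The functions $\phi_i=\phi((\cdot-y_i)/r_i)$ have disjoint supports. Put $\nu_i=\phi_iP$ and
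\[
\mathcal C_i=\int_{|\lambda|\ge\Lambda}\int_{|\xi|\le|\lambda|/128}\frac{|\widehat{\nu_i}(\xi,\lambda)|^2}{|\lambda|^{d+1}}\,d\xi\,d\lambda
=\int_{|b|\le1/128}\int_{|\lambda|\ge\Lambda}\frac{|\widehat{\nu_i}(\lambda b,\lambda)|^2}{\lambda^2}\,d\lambda\,db .
\]

We first bound $\mathcal C_i$ from below. Let $m=\int\phi_i\,dP$ and $q=\int\phi_i^2\,dP$. By \eqref{eq:doubling}, $q\ge N^{-1/K}m$. For every $b$ and every $T>0$, positivity of the Fej\'er kernel gives $\int_{-T}^T|\widehat{\nu_i}(\lambda b,\lambda)|^2d\lambda\ge Tq$. The range $|\lambda|\le\Lambda$ contributes at most $2\Lambda m^2$ to this integral. Taking $T=4\Lambda m^2/q$, we obtain
\begin{equation}\label{eq:Ci}
\mathcal C_i\gtrsim\frac{2\Lambda m^2}{T^2}=\frac{q^2}{8\Lambda m^2}\gtrsim N^{-2/K}\Lambda^{-1}\gtrsim Y^{-1-3\varepsilon}.
\end{equation}

Next we bound $\sum_i\mathcal C_i$ from above. Let $0\le\chi\le1$ be as in Lemma \ref{lem:cone}, with $\chi=1$ for $|z|\le1/50$. Then $\nu_i=\phi_i\chi P$ and $\chi f=f$. For $L=\Lambda,2\Lambda,4\Lambda,\dots$ let
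\[
\Omega_L=\{L\le|\lambda|\le2L,\ |\xi|\le|\lambda|/128\},\qquad
\Omega_L^*=\{L/2\le|\lambda|\le4L,\ |\xi|\le|\lambda|/64\},
\]
and define $F_L\in L^2(\R^d)$ by $\widehat{F_L}=\one_{\Omega_L^*}\widehat{\chi P}$. The set $\Omega_L^*$ contains the $L/200$-neighborhood of $\Omega_L$. Since $\widehat{\nu_i}=(2\pi)^{-d}\,\widehat{\phi_i}*\widehat{\chi P}$ and $|\widehat{\chi P}|\le N$, on $\Omega_L$ we have
\[
\big|\widehat{\nu_i}-\widehat{\phi_iF_L}\big|\le N\int_{|\eta|\ge L/200}|\widehat{\phi_i}(\eta)|\,d\eta\lesssim_M N(rL)^{-M}.
\]
By disjointness of the supports, $\sum_i\|\phi_iF_L\|_2^2\le\|F_L\|_2^2$. Therefore
\[
\sum_i\mathcal C_i\lesssim\sum_L\Big(L^{-d-1}\int_{\Omega_L^*}|\widehat{\chi P}|^2+N^3(rL)^{-2M}\Big).
\]
As $r\Lambda=Y^\varepsilon$, the error terms add up to $O(1)$ when $M$ is large. The sets $\Omega_L^*$ have bounded overlap, and $\widehat{\chi P}=\widehat{\chi\sigma}+N\widehat f$. By Lemma \ref{lem:cone} and \eqref{eq:tail},
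\[
\sum_i\mathcal C_i\lesssim\cE(\sigma)+N^2\Lambda^{-d-1-2\alpha}+1\lesssim\cE(\sigma)+Y^{d-1-8\varepsilon}+1 .
\]
By \eqref{eq:Ci}, the left side is $\gtrsim SY^{-1-3\varepsilon}\gtrsim Y^{d-1-3\varepsilon}$. For large $N$ this gives $\cE(\sigma)\gtrsim Y^{d-1-3\varepsilon}$, as required.
\end{proof}

\end{document}
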